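\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=0.8in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Per}{{\rm Per}_s}
\newcommand{\dist}{{\rm dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Fractional curvature flows of arbitrary convex bodies]{Volume preserving fractional curvature flows\\ of arbitrary convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the increasing functions of the fractional mean curvature whose volume preserving flow keeps every smooth convex set smooth and convex for all times. For these speeds, which include all positive powers, any convex body generates a unique convex solution, which becomes smooth at once and converges exponentially to a ball. Without the volume constraint, roundness fails for every value of the fractional parameter: long ellipsoids become cylindrical.
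\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $s\in(0,1)$, and let $\Phi:(0,+\infty)\to\R$ be a $C^\infty$ function with $\Phi'>0$. Given a convex body $E_0\subset\R^n$, that is, a compact convex set with nonempty interior, we look for sets $E_t$ whose boundaries $\mm_t$ move with outer normal speed
\begin{equation}\label{flow}
V=h(t)-\Phi(H_s),\qquad h(t)=\frac1{|\mm_t|}\int_{\mm_t}\Phi(H_s)\,d\mu .
\end{equation}
Here $H_s$ is the fractional mean curvature and $\mu$ is the surface measure. The term $h(t)$ keeps the volume of $E_t$ fixed. By a \emph{convex solution} we mean a family of convex bodies which is continuous in the Hausdorff distance for $t\ge0$ and evolves smoothly by \eqref{flow} for $t>0$. By a \emph{smooth solution} we mean a solution, convex or not, which is smooth up to $t=0$.

The curvature $H_s$ is the first variation of the fractional perimeter of Caffarelli, Roquejoffre and Savin \cite{CRS}. As in the classical case, balls are the only smooth bounded sets on whose boundary it is constant \cite{CFSW,CFMN}. They are therefore the natural limits of \eqref{flow}.

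For the classical mean curvature flow, convex hypersurfaces shrink to round points, by the theorems of Huisken \cite{Hu84} and Gage and Hamilton \cite{GH}. Under a volume constraint they converge to spheres \cite{Hu87}. Bertini and Sinestrari \cite{BS} extended the latter result to nonlinear functions of the mean curvature. On the other hand, Andrews, McCoy and Zheng \cite{AMZ} showed that general speeds can destroy both convexity and smoothness.

The study of \eqref{flow} for convex sets was begun by Cinti, Sinestrari and Valdinoci \cite{CSV}. For a solution assumed to exist and to be regular, they bounded the inner and outer radii and the curvature $H_s$. They deduced convergence to a sphere, up to translations, under a further regularity hypothesis called {\bf (R)}. For $\Phi(H)=H$, convexity is preserved by a result of Chambolle, Novaga and Ruffini \cite{CNR}; for nonlinear $\Phi$ it was one more assumption. The linear case was later completed for $C^{1,1}$ initial sets. Julin and La Manna proved short time existence \cite{JL1}, Cesaroni and Novaga proved exponential stability of the ball \cite{CN1}, and Julin and La Manna \cite{JL2} obtained global existence and exponential convergence for convex data. To our knowledge, existence, convexity and regularity have remained open for nonlinear speeds. Existence and uniqueness for general convex bodies appear to be open even for the linear speed.

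The aim of this paper is to settle these questions, under assumptions on $\Phi$ which are also necessary:
\begin{itemize}
\item[{\bf (A)}] $sH\,\Phi''(H)+(1+s)\,\Phi'(H)\ge0$ for all $H>0$;
\item[{\bf (B)}] $\Phi(H)\to+\infty$ as $H\to+\infty$.
\end{itemize}
They hold for $H^p$ with any $p>0$, for $e^H$ and for $\log(1+H)$, which are the examples proposed in \cite{CSV}. Let $c_0$ be the fractional curvature of the unit ball, and set
\[
g(r):=\Phi(c_0r^{-s}).
\]
Then {\bf (A)} says exactly that the decreasing function $g$ is convex. We write $\underline{\rho_E}$ and $\overline{\rho_E}$ for the inner and outer radius of a set $E$.

\begin{thm}\label{main}
Assume {\bf (A)} and {\bf (B)}, and let $E_0$ be any convex body. Then \eqref{flow} has exactly one convex solution starting from $E_0$, and it exists for all $t\ge0$. It is a smooth solution if $E_0$ is smooth. There are positive constants, depending only on $n,s,\Phi,\underline{\rho_{E_0}},\overline{\rho_{E_0}}$, such that
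\[
R_1\le\underline{\rho_{E_t}}\le\overline{\rho_{E_t}}\le R_2,\qquad H_s\ge K_1,\qquad \Phi(H_s)\le K_2\Big(1+\frac1t\Big)\qquad\text{for all }t>0.
\]
Moreover, $E_t$ converges to a fixed ball $B_{r_*}(x_*)$ with the volume of $E_0$. For large $t$, the radial function $\rho$ of $E_t$ about $x_*$ satisfies, for every $k$,
\[
\|\rho(\cdot,t)-r_*\|_{C^k}\le C_ke^{-\gamma t},\qquad \gamma:=\frac{n+s}{n-s}\,|g'(r_*)| .
\]
\end{thm}

The number $\gamma$ is the spectral gap of the equation linearized at the limit ball. Neither assumption can be weakened.

\begin{thm}\label{sharp}
{\bf (i)} If {\bf (A)} holds, smooth solutions with convex initial data stay convex. If {\bf (A)} fails, there is a smooth convex body whose smooth solution is nonconvex for all small $t>0$.

{\bf (ii)} If {\bf (B)} fails, then for every $T>0$ there is a smooth uniformly convex body which generates no convex solution on $[0,T]$.

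Consequently, all smooth convex bodies generate smooth convex solutions on $[0,+\infty)$ if and only if {\bf (A)} and {\bf (B)} hold.
\end{thm}

The volume constraint cannot be dropped either. In the introduction of \cite{CSV}, the flow $V=-H_s$ was expected to make convex sets round, at least for $s$ close to $1$. Cesaroni and Novaga \cite{CN2} recently found a threshold $s_*(n)\in(0,1)$ such that the shrinking sphere is stable for $s>s_*(n)$ and unstable for $s<s_*(n)$. They also constructed nonround convex shrinkers for $s$ near $s_*(n)$. We show that the analogue of the theorems of Huisken and Gage--Hamilton is false for \emph{every} $s\in(0,1)$.

\begin{thm}\label{cyl}
Let $\frac{1+s}2<\vartheta<1$, and let $N$ be large, depending on $n,s,\vartheta$. The solution of $V=-H_s$ starting from the ellipsoid
\[
E_0=\big\{(x,x')\in\R\times\R^{n-1}:\ x^2/(2N)^2+|x'|^2\le1\big\}
\]
is smooth and uniformly convex on a finite maximal interval $[0,T)$, and satisfies $\overline{\rho_{E_t}}\ge N(\underline{\rho_{E_t}})^{\vartheta}$. As $t\to T$ we have $\underline{\rho_{E_t}}\to0$, and $E_t/\underline{\rho_{E_t}}$ converges, locally in the Hausdorff sense, to the cylinder $\{|x'|\le1\}$.
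\end{thm}

We now describe the main steps. The starting point is that $H_s^{-1/s}$ is superadditive under Minkowski sums (Proposition \ref{super}). This gives a sharp lower bound for the nonlocal analogue of the squared second fundamental form, which answers, for convex sets, a question raised in \cite{CSV}. It also gives a comparison principle for solutions with different terms $h$ (Lemma \ref{comp}), from which both convexity and uniqueness follow. A concavity of Brunn--Minkowski type already underlies the argument of \cite{CNR}. Our bounds on the radii come from \cite{CSV}, and the curvature bound follows, as in that paper, the method of Tso \cite{Tso}.

The other main step is Proposition \ref{reg}, which establishes the content of {\bf (R)} for convex solutions and every $\Phi$. Since the equation is fully nonlinear, the quasilinear argument of \cite{JL2} does not apply. We first prove a H\"older estimate for $H_s$, using the support function to absorb an unbounded reaction term.

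We do not study the evolution after convexity has been lost. We also do not decide whether the sets in Theorem \ref{cyl} shrink to a point or to a segment.

The paper has the following structure:
\begin{itemize}
\item Section \ref{S2} collects the evolution equations and the short time theory;
\item Section \ref{S3} contains the concavity property of $H_s$;
\item Section \ref{S4} gives the bounds on the radii and on $H_s$;
\item Section \ref{S5} proves preservation of convexity and uniqueness;
\item Section \ref{S6} gives the bounds on higher derivatives;
\item Sections \ref{S7}, \ref{S8} and \ref{S9} prove Theorems \ref{main}, \ref{sharp} and \ref{cyl} respectively.
\end{itemize}

\section{Preliminaries}\label{S2}

Let $E$ be a bounded set with smooth boundary $\mm$ and outer normal $\nu$. Singular integrals are principal values. We use the normalization
\[
H_s(x)=s(1-s)\int_{\R^n}\frac{\chi_{E^c}(y)-\chi_E(y)}{|x-y|^{n+s}}\,dy,\qquad
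\Per(E)=s(1-s)\int_E\int_{E^c}\frac{dx\,dy}{|x-y|^{n+s}} .
\]
With $c_s:=2s(1-s)$, we set
\[
\cL f(x):=c_s\int_\mm\frac{f(y)-f(x)}{|x-y|^{n+s}}\,d\mu(y),\qquad
\cA(x):=c_s\int_\mm\frac{1-\nu(x)\cdot\nu(y)}{|x-y|^{n+s}}\,d\mu(y).
\]
The following formulas can be found in \cite[Section 2]{CSV}; see also \cite{FFMMM,SV}. For a tangent vector $v$,
\begin{equation}\label{gradH}
v\cdot\nabla H_s(x)=c_s\int_\mm\frac{\nu(y)\cdot v}{|x-y|^{n+s}}\,d\mu(y).
\end{equation}
If $\mm$ moves with normal speed $V$, and $\partial_t$ is the derivative along normal trajectories, then
\begin{equation}\label{var}
\frac d{dt}\Per(E_t)=\int_{\mm_t}H_sV\,d\mu,\qquad \partial_tH_s=-\cL V-\cA V,\qquad \partial_t\nu=-\nabla V .
\end{equation}
Let $\psi:=(x-x_0)\cdot\nu$ for a fixed point $x_0$. Applying \eqref{var} to translations and dilations, we get
\begin{equation}\label{inv}
\int_\mm H_s\nu\,d\mu=0,\qquad \int_\mm H_s\psi\,d\mu=(n-s)\Per(E),\qquad \cL\psi+\cA\psi=sH_s+(x-x_0)\cdot\nabla H_s .
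\end{equation}
Along \eqref{flow} we write $w:=\Phi(H_s)$ and $a:=\Phi'(H_s)$. Since $\partial_t\psi=V-(x-x_0)\cdot\nabla V$, we obtain
\begin{equation}\label{evol}
(\partial_t-a\cL)w=a\cA\,(w-h),\qquad (\partial_t-a\cL)\psi=a\cA\psi+h-w-saH_s .
\end{equation}
If $\overline H$ is the mean value of $H_s$ on $\mm_t$, then
\begin{equation}\label{mono}
\frac d{dt}\Per(E_t)=-\int_{\mm_t}(H_s-\overline H)\big(\Phi(H_s)-\Phi(\overline H)\big)\,d\mu\le0 .
\end{equation}

We next write the flow for radial graphs $\mm=\{e^{u(\theta)}\theta:\theta\in\Sp\}$ over the unit sphere $\Sp$. Let $\cH[u](\theta)$ be the value of $H_s$ at $e^{u(\theta)}\theta$. Then \eqref{flow} becomes
\begin{equation}\label{radial}
\partial_tu=F(u):=\big(h-\Phi(\cH[u])\big)\,e^{-u}\sqrt{1+|\nabla u|^2},
\end{equation}
where $h$ is a functional of $u$. We need two known results, valid for any $0<\alpha<1-s$.

\begin{thm}[{\cite[Theorem 2.1]{CFW}}]\label{CFW}
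The map $\cH:C^{1+s+\alpha}(\Sp)\to C^\alpha(\Sp)$ is of class $C^\infty$.
\end{thm}

\begin{thm}[\cite{MP}]\label{MP}
Let $k(t,z,y)$ be measurable, with $k\ge1/\Lambda$ and $\|k(t,\cdot,y)\|_{C^\alpha(\R^{n-1})}\le\Lambda$. Set
\[
\mathcal I_kv(z):=\int_{\R^{n-1}}\big(v(z+y)-v(z)-\nabla v(z)\cdot y\big)\frac{k(t,z,y)}{|y|^{n+s}}\,dy .
\]
If $T\le1$, and $v$ is smooth with compact support in $\R^{n-1}\times[0,T]$ and $v(\cdot,0)=0$, then
\[
\sup_t\|v\|_{C^{1+s+\alpha}}\le C(n,s,\alpha,\Lambda)\,\sup_t\|\partial_tv-\mathcal I_kv\|_{C^\alpha}.
\]
\end{thm}

If $k$ and $v$ do not depend on $t$, applying this to $tv$ gives
\begin{equation}\label{ell}
\|v\|_{C^{1+s+\alpha}}\le C\big(\|\mathcal I_kv\|_{C^\alpha}+\|v\|_{C^\alpha}\big).
\end{equation}

Fix $0<\alpha<\min\{s,1-s\}$. Let $X_0$ and $X_1$ be the closures of $C^\infty(\Sp)$ in $C^\alpha$ and in $C^{1+s+\alpha}$. A function on $\Sp$ is smooth if and only if its orbit under rotations is a smooth map into a H\"older space. Since $\cH$ commutes with rotations, it preserves smoothness. Hence $F$ is a $C^\infty$ map from $\{u\in X_1:\cH[u]>0\}$ to $X_0$, and it also commutes with rotations.

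A variation $v$ of $u$ moves the point $x\in\mm$ with velocity $vx$. By \eqref{var}, \eqref{inv} and the identity $\psi\,d\mu=e^{nu}d\theta$, we have
\[
D\cH[u]v=-\cK_uv-s\cH[u]v,\qquad
\cK_uv(\theta):=c_s\int_\Sp\frac{(v(\omega)-v(\theta))\,e^{nu(\omega)}}{|e^{u(\theta)}\theta-e^{u(\omega)}\omega|^{n+s}}\,d\omega .
\]
Therefore $F'(u)=b\,\cK_u+\mathcal B$, where $b>0$ is a function and $\mathcal B$ is bounded from $C^{1+s+\alpha/2}$ to $X_0$. For the derivative of $h$, this follows from Theorem \ref{CFW} with exponent $\alpha/2$.

\begin{lem}\label{linear}
Let $T\le1$. Let $u$ and $b>0$ be smooth on $\Sp\times[0,T]$, and let $\mathcal B(t):C^{1+s+\alpha/2}\to X_0$ be linear operators depending continuously on $t$. Suppose that $\|u\|_{X_1}$, $\|b\|_{X_0}$, $1/b$ and $\|\mathcal B\|$ are at most $\Lambda$. Then $\mathcal P:=\partial_t-b\,\cK_u-\mathcal B$ is an isomorphism from
\[
\{v\in C([0,T];X_1)\cap C^1([0,T];X_0):\ v(0)=0\}
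\]
onto $C([0,T];X_0)$, and $\sup_t\|v\|_{X_1}\le C(n,s,\alpha,\Lambda)\sup_t\|\mathcal Pv\|_{X_0}$.
\end{lem}

\begin{proof}
By density, it suffices to prove the estimate for smooth $v$. In a chart, the kernel of $\cK_u$ is $k(z,y)|y|^{-n-s}$ with
\[
k(z,y)=J(z+y)\,\frac{|y|^{n+s}}{|X(z+y)-X(z)|^{n+s}} .
\]
Here the parametrization $X$ of $\mm$ and the weight $J>0$ are bounded in $C^{1+s+\alpha}$. Thus $bk$ satisfies locally the hypotheses of Theorem \ref{MP}.

Write $k=k_0+k_1$, where $k_0=J(z)(|y|/|DX(z)y|)^{n+s}$ is even in $y$. Then
\[
|k_1|\le C|y|^{s+\alpha},\qquad |k_1(z,y)-k_1(z',y)|\le C\min\{|y|,|z-z'|\}^{s+\alpha}.
\]
Hence the coefficient $\int y\,k_1|y|^{-n-s}dy$ is bounded in $C^\alpha$. It follows that, for $v$ supported in the chart, $b\,\cK_uv$ differs from $\mathcal I_{bk}v$ by terms bounded in $C^\alpha$ by $C\|v\|_{C^{1+\alpha}}$, once $bk$ has been extended outside the chart. The same bound holds for the commutator of $\cK_u$ with a cutoff $\chi$. Indeed, it equals $v\,\cK_u\chi$ plus the integral of $(\chi(\omega)-\chi(\theta))(v(\omega)-v(\theta))$ against the kernel.

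A partition of unity, Theorem \ref{MP} and interpolation now give
\[
\sup_{[0,t]}\|v\|_{X_1}\le C\sup_{[0,t]}\big(\|\mathcal Pv\|_{X_0}+\|v\|_{C^0}\big).
\]
Since $\|v(t)\|_{C^0}\le C\int_0^t(\|v\|_{X_1}+\|\mathcal Pv\|_{X_0})$, Gronwall's lemma yields the estimate.

For $(u,b,\mathcal B)=(0,1,0)$, the operator $\mathcal P$ is diagonal on spherical harmonics. It then has dense range, and so it is onto. The general case follows by the method of continuity along $(\lambda u,\lambda b+1-\lambda,\lambda\mathcal B)$, $\lambda\in[0,1]$.
\end{proof}

The use of rotations in the next proof is a form of Angenent's parameter trick \cite{Ang}.

\begin{prop}\label{local}
The following statements hold for \eqref{radial}, and also when $h$ is replaced by $0$.

{\bf (i)} If $u_0$ is smooth and $\cH[u_0]>0$, there is a unique smooth solution on some interval $[0,T]$. Smooth data close to $u_0$ in $X_1$ have smooth solutions on the same interval, which depend continuously on the data in $C([0,T];X_1)$.

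{\bf (ii)} Suppose that a smooth solution on $[0,T)$ is bounded in $C^{1+s+\beta}$ for some $\beta>\alpha$, and that $\cH[u]\ge K_1>0$. Then, for every $\tau>0$, all derivatives of $u$ are bounded on $\Sp\times[\tau,T)$ in terms of $\tau$ and of these bounds.
\end{prop}

\begin{proof}
(i) Let $\mathcal P=\partial_t-F'(u_0)$. A solution with initial value $\phi$ has the form $\phi+v$, where
\[
v=\mathcal P^{-1}\big[F(\phi+v)-F'(u_0)v\big].
\]
By Lemma \ref{linear}, there is $\delta>0$, independent of $T\le1$, such that the right-hand side is $\frac12$-Lipschitz in $v\in C([0,T];X_1)$ when $\|v\|\le\delta$ and $\|\phi-u_0\|_{X_1}\le\delta$. The function $f=F(u_0)$ is smooth, so $\mathcal P^{-1}f=tf+\mathcal P^{-1}[tF'(u_0)f]$ has norm $O(T)$. For $T$ small and $\phi$ near $u_0$ we thus have a unique fixed point in this ball, depending smoothly on $\phi$.

If $O$ is a rotation close to the identity, the solution with datum $\phi\circ O$ is $u\circ O$. For smooth $\phi$ it depends smoothly on $O$. Hence $u$ is smooth in space, and then in time by the equation.

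(ii) The values of $u$ lie in a compact subset of the domain of $F$, where each derivative of $F$ is bounded. Let $Y_1,\dots,Y_j$ be infinitesimal rotations, and let $v=Y_1\cdots Y_ju$. Then $\partial_tv-F'(u)v$ is a sum of higher derivatives of $F$ applied to rotational derivatives of $u$ of order less than $j$. If the latter are bounded in $X_1$, this sum and $v$ itself are bounded in $X_0$. Lemma \ref{linear}, applied to $v$ times a cutoff in time, then bounds $v$ in $X_1$. We conclude by induction on $j$, and obtain the time derivatives from the equation.
\end{proof}

\section{A concavity property of the fractional curvature}\label{S3}

Let $E$ be a smooth convex body and let $x\in\partial E$. Define
\[
\cR_E(x):=\big(H_s(x)/c_0\big)^{-1/s},
\]
the radius of the ball with the same fractional curvature. It is homogeneous of degree one under dilations, and
\begin{equation}\label{gPhi}
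w=g(\cR),\qquad saH_s=\cR\,|g'(\cR)| .
\end{equation}
Let $\Pi\supset E$ be the supporting half-space at $x$, and let $\ell_{E,x}(\omega):=\max\{\lambda\ge0:x+\lambda\omega\in E\}$. A half-space has zero fractional curvature, so polar coordinates give
\begin{equation}\label{chord}
H_s(x)=c_s\int_{\Pi\setminus E}\frac{dy}{|x-y|^{n+s}}=2(1-s)\int_{\{\omega\in\Sp:\ \omega\cdot\nu(x)<0\}}\ell_{E,x}(\omega)^{-s}\,d\omega .
\end{equation}
The last integral is a dual quermassintegral of index $-s$, see \cite{LXYZ}. The first part of the next proof is the usual argument of the dual Brunn--Minkowski theory.

\begin{prop}\label{super}
{\bf (i)} Let $E,E^1,\dots,E^m$ be smooth convex bodies with $E^1+\dots+E^m\subset E$. If $x^i\in\partial E^i$ and $x=x^1+\dots+x^m\in\partial E$, then $\cR_E(x)\ge\sum_i\cR_{E^i}(x^i)$.

{\bf (ii)} On the boundary of any smooth convex body,
\[
\cA\ge\frac{sH_s}{\cR}=s\,c_0^{-1/s}H_s^{1+1/s},
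\]
with equality for balls. In particular, $a\cA\ge|g'(\cR)|$.
\end{prop}

\begin{proof}
(i) The normal at each $x^i$ equals the normal at $x$, and $\ell_{E,x}\ge\sum_i\ell_{E^i,x^i}$. By the reverse Minkowski inequality, the functional $\ell\mapsto(\int\ell^{-s})^{-1/s}$ is superadditive on positive functions. The claim follows from \eqref{chord}.

(ii) By (i), $\cR_{E+B_\ep}(x+\ep\nu)\ge\cR_E(x)+\ep$, with equality for balls. By \eqref{var} with $V=1$, the derivative of the left-hand side at $\ep=0$ is $\cR\cA/(sH_s)$. The last assertion follows from \eqref{gPhi}.
\end{proof}

Part (ii) improves \cite[Proposition 4.2]{CSV}, where $\cA$ is bounded below by $H_s^2$ times a constant depending on the inner and outer radii.

\section{Bounds on the radii and on the fractional curvature}\label{S4}

We recall from \cite[Proposition 3.1]{CSV} that every convex body satisfies
\[
\underline{\rho_E}\ge c\,\big(|E|/\Per(E)\big)^{1/s},\qquad \overline{\rho_E}\le C\,\Per(E)^{\frac{n-1}s}|E|^{\frac{1+s-n}s},
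\]
with constants depending on $n$ and $s$. Also, $\Per(E)\le C|E|^{1-s}|\partial E|^s\le C(\overline{\rho_E})^{n-s}$. Along a convex solution, the volume is constant and $\Per$ decreases by \eqref{mono}. Using also \eqref{chord}, we obtain, for any $\Phi$,
\begin{equation}\label{radii}
R_1\le\underline{\rho_{E_t}}\le\overline{\rho_{E_t}}\le R_2,\qquad \cR\le R_3 .
\end{equation}
These constants depend only on $n,s$ and the radii of $E_0$. The last inequality is the lower bound on $H_s$ in Theorem \ref{main}.

Adding a constant to $\Phi$ does not change \eqref{flow}. Up to the end of Section \ref{S7} we may therefore assume that $g\ge1$ on $(0,R_3]$, so that $h\ge1$.

\begin{lem}\label{ball}
Let $E_t$ be a convex solution, $t_0\ge0$ and $x_0\in{\rm int}\,E_{t_0}$. Set $d(t)=\dist(x_0,\R^n\setminus E_t)$ and $d_0=d(t_0)$. If $0\le(t-t_0)\,g(d_0/2)\le d_0/2$, then
\[
d(t)\ge d_0-(t-t_0)\,g(d_0/2)+\int_{t_0}^th\ \ge\ \frac{d_0}2 .
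\]
In particular, $h$ is integrable near $t=0$.
\end{lem}

\begin{proof}
The function $d$ is continuous, and locally Lipschitz for $t>0$. At a point of $\mm_t$ nearest to $x_0$ we have $\cR\ge d$, by Proposition \ref{super}. Hence $d'\ge h-g(d)$ almost everywhere while $d>0$, and we integrate.
\end{proof}

The quantity
\[
\Gamma_\ep(r):=g(r)+(r-\ep)\,|g'(r)|
\]
governs both the curvature bound and the comparison principle.

\begin{lem}\label{tso}
Let $E_t$ be a convex solution with $B_{2\ep}(x_0)\subset E_t$, and let $W:=w/(\psi-\ep)$. At a spatial maximum of $W$ we have
\[
\partial_tW\le\frac{W}{\psi-\ep}\,\Gamma_\ep(\cR).
\]
The same holds for the flow $V=-H_s$.
\end{lem}

\begin{proof}
At the maximum point, $\cL w\le W\cL\psi$. By \eqref{evol},
\[
(\psi-\ep)\,\partial_tW\le-a\cA\,(\ep W+h)-hW+W(w+saH_s).
\]
We now use $h\ge0$, Proposition \ref{super}-(ii) and \eqref{gPhi}.
\end{proof}

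\begin{prop}\label{upper}
Assume {\bf (A)} and {\bf (B)}. For every $\ep>0$ there is $C_\ep>0$ such that
\begin{equation}\label{Gamma}
\Gamma_\ep\le C_\ep-g\qquad\text{on }(0,R_3].
\end{equation}
Every convex solution satisfies $\Phi(H_s)\le K_2(1+1/t)$, where $K_2$ depends only on $n,s,\Phi$ and the radii of $E_0$.
\end{prop}

\begin{proof}
For small $r$, define $r'>r$ by $g(r')=g(r)/2$. By {\bf (B)}, $r'\to0$ as $r\to0$. By convexity, $|g'(r)|\ge g(r)/(2r')$. Hence $|g'|/g\to+\infty$ as $r\to0$, which gives \eqref{Gamma}.

Let $\ep=R_1/4$. By Lemma \ref{ball} there is $t^*>0$ such that, on each interval $[t_0,t_0+t^*]$, the sets $E_t$ contain a fixed ball $B_{2\ep}(x_0)$. On such an interval $2\ep\le\psi\le2R_2$. By Lemma \ref{tso} and \eqref{Gamma}, at a spatial maximum we have $\partial_tW\le(C_\ep/\ep)W-W^2$. Thus $W\le C_\ep/\ep+1/(t-t_0)$. We conclude by choosing $t_0=\max\{0,t-t^*\}$.
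\end{proof}

\section{Preservation of convexity and uniqueness}\label{S5}

We denote by $\sigma(\nu,t):=\max_{x\in E_t}x\cdot\nu$, for $\nu\in\Sp$, the support function of $E_t$.

\begin{lem}\label{comp}
Assume {\bf (A)}. Let $E_t$, $E^1_t$, $E^2_t$ be convex solutions on $[0,T]$, with support functions $\sigma,\sigma^1,\sigma^2$. Suppose that $E^1_t$ and $E^2_t$ have the same nonlocal term $\tilde h$, and set
\[
\tilde\sigma=\frac{\sigma^1+\sigma^2}2,\qquad \kappa(t)=\int_0^t(\tilde h-h),\qquad \kappa^*=\max_{[0,T]}|\kappa| .
\]
Let $\ep,\Lambda>0$ be such that $B_{2\ep}(x_0)\subset E_t$ and $\Gamma_\ep(\cR)-h<\ep\Lambda$ on $\mm_t$ for $0<t\le T$. Let $d_0=\dist(x_0,\mm_0)$. If $\tilde\sigma\le\sigma+\delta$ at $t=0$ for some $\delta\ge0$, then
\begin{equation}\label{compeq}
\tilde\sigma(\nu,t)-\sigma(\nu,t)\le\kappa(t)-\kappa^*+(\delta+\kappa^*)\,e^{\Lambda t}\,\frac{\sigma(\nu,t)-x_0\cdot\nu}{d_0-\ep}.
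\end{equation}
The same holds when $h$ and $\tilde h$ are replaced by $0$ in the flow.
\end{lem}

\begin{proof}
We may take $x_0=0$. Fix $\lambda_0>(\delta+\kappa^*)/(d_0-\ep)$, and set
\[
\lambda(t)=\lambda_0e^{\Lambda t},\qquad \varrho(t)=\ep\lambda(t)+\kappa^*-\kappa(t)\ge\ep\lambda(t).
\]
It suffices to prove that $\tilde\sigma+\varrho<(1+\lambda)\sigma$. This holds at $t=0$. Suppose that equality first occurs at a time $t>0$, in a direction $\nu$. Up to that time,
\begin{equation}\label{incl}
\tfrac12E^1+\tfrac12E^2+B_\varrho\subset(1+\lambda)E .
\end{equation}
Choose $x^i\in\partial E^i_t$ with normal $\nu$, follow these points backwards in time along their normal trajectories, and set
\[
y:=\frac{\frac12(x^1+x^2)+\varrho\,\nu}{1+\lambda}.
\]
By \eqref{incl}, $y$ lies in $E$ at earlier times. At time $t$ it lies on $\mm_t$, with normal $\nu$. Hence $y'\cdot\nu\ge h-g(\cR)$, where $\cR=\cR_{E_t}(y)$. Let $\cR^i=\cR_{E^i_t}(x^i)$. Since $\varrho'=\ep\lambda'+h-\tilde h$, this inequality reads
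\[
\lambda'\,(y\cdot\nu-\ep)\le-\lambda h+(1+\lambda)g(\cR)-\tfrac12\big(g(\cR^1)+g(\cR^2)\big).
\]
By \eqref{incl} and Proposition \ref{super}, $\frac12(\cR^1+\cR^2)\le\cR+\lambda(\cR-\ep)$. Since $g$ is decreasing and lies above its tangent line at $\cR$,
\[
\tfrac12\big(g(\cR^1)+g(\cR^2)\big)\ge g(\cR)-\lambda(\cR-\ep)|g'(\cR)| .
\]
As $y\cdot\nu\ge2\ep$, we get $\ep\Lambda\lambda\le\lambda(\Gamma_\ep(\cR)-h)$, a contradiction.
\end{proof}

\begin{prop}\label{convex}
Assume {\bf (A)}. A smooth solution starting from a convex body stays convex, and it stays uniformly convex if it is so initially. The same holds when $h$ is replaced by $0$.
\end{prop}

\begin{proof}
Let $E_0$ be uniformly convex, and suppose that $T$ is the first time at which the smooth solution is not. Choose $t_0<T$ so close to $T$ that a fixed ball $B_{2\ep}(x_0)$ lies in $E_t$ for $t\in[t_0,T]$. On this interval $\Gamma_\ep(\cR)-h$ is bounded, by smoothness.

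Let $O$ be the rotation by an angle $\tau$ in a given $2$-plane. We apply Lemma \ref{comp} on $[t_0,T]$, with $E^1_t=OE_t$ and $E^2_t=O^{-1}E_t$. Here $\kappa\equiv0$, and we can take $\delta=C\tau^2$ because $\sigma(\cdot,t_0)$ is smooth. We obtain
\[
\sigma(O\nu,t)+\sigma(O^{-1}\nu,t)-2\sigma(\nu,t)\le C\tau^2 .
\]
Thus $\sigma''+\sigma\le C$ along every great circle, for $t_0\le t<T$. The principal curvatures are then at least $1/C$, up to and including $t=T$. This is a contradiction.

Now let the solution be merely convex at some time, with radial function $e^u$. The bodies with radial functions $(e^{-u}+\delta)^{-1}$ are uniformly convex and tend to it smoothly as $\delta\to0$. By Proposition \ref{local}-(i), the solution stays convex a little longer. Since convexity is a closed condition, the proof is complete.
\end{proof}

\begin{prop}\label{unique}
Assume {\bf (A)} and {\bf (B)}. Two convex solutions $E_t$ and $\tilde E_t$ with the same initial body coincide.
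\end{prop}

\begin{proof}
It suffices to prove this for a short time. Let $S_t$ be the surface area measure of $E_t$ on $\Sp$, normalized to have mass one. We use two facts from \cite{Sch}. First, $S_t\to S_0$ weakly as $t\to0$. Second, since $|\tilde E_t|=|E_t|$, Minkowski's first inequality gives
\begin{equation}\label{mink}
\int_\Sp(\tilde\sigma-\sigma)\,dS_t\ge0,
\end{equation}
where $\tilde\sigma$ is the support function of $\tilde E_t$.

For $x\in{\rm int}\,E_0$, let $d(x)=\dist(x,\mm_0)$ and $Z_x(\nu)=(\sigma(\nu,0)-x\cdot\nu)/d(x)\ge1$. Suppose that $\mm_0$ is differentiable at a point $y$, with normal $\nu$. Then $Z_{y-\lambda\nu}(\nu)\to1$ as $\lambda\to0^+$. Hence $\inf_xZ_x=1$ almost everywhere with respect to $S_0$. The infimum may be taken over a countable dense set. By monotone convergence, there are finitely many points $x_j$ with $\int\min_jZ_{x_j}\,dS_0<3/2$.

Choose $\ep$ small, then $\Lambda>C_\ep/\ep$ with $C_\ep$ as in \eqref{Gamma}, and then $T$ small. We can arrange that, for $t\le T$, all the balls $B_{2\ep}(x_j)$ lie in $E_t$ and
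\[
\int_\Sp\min_j\ e^{\Lambda t}\,\frac{\sigma(\nu,t)-x_j\cdot\nu}{d(x_j)-\ep}\,dS_t(\nu)\le\frac32,
\]
and that the same holds for $\tilde E_t$.

Apply Lemma \ref{comp} with $E^1=E^2=\tilde E$, $\delta=0$ and $x_0=x_j$. Take the minimum over $j$ in \eqref{compeq} and integrate. By \eqref{mink}, we get $\kappa(t)\ge-\kappa^*/2$ on $[0,T]$. Exchanging the two solutions gives $\kappa(t)\le\kappa^*/2$. Hence $\kappa^*=0$. Now \eqref{compeq} gives $\tilde\sigma\le\sigma$, and by symmetry equality holds.
\end{proof}

\section{Bounds on higher derivatives}\label{S6}

The next result uses neither {\bf (A)} nor {\bf (B)}. Step 1 of its proof is essentially \cite[Proposition 2.3]{JL2}. Step 3 adapts to moving hypersurfaces the barrier method of Silvestre \cite{Sil}.

\begin{prop}\label{reg}
Let $E_t$, $t\in[0,T)$, be a smooth convex solution of \eqref{flow}, or of the same equation with $h$ replaced by $0$. Suppose that $B_R\subset E_t\subset B_{1/R}$ and $H_s\le K$. Then, for every $\tau>0$, all derivatives of the function $u$ in \eqref{radial} are bounded on $\Sp\times[\tau,T)$, by constants depending only on $n,s,\Phi,R,K,\tau$ and the order of the derivative.
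\end{prop}

\begin{proof}
By \eqref{chord}, $H_s$ is also bounded below. Hence $w$, $h$, $V$, $a$ and $1/a$ are bounded. We take $\psi=x\cdot\nu\ge R$. By convexity, $\mu(\mm_t\cap B_r(x))\le Cr^{n-1}$ for all $x$ and $r$.

\smallskip
\emph{Step 1: a $C^{1+s}$ bound.} Given $x\in\mm_t$, choose coordinates $(z,\zeta)\in\R^{n-1}\times\R$ in which $x=0$ and $\nu(x)=-e_n$. The function $f(z)=\inf\{\zeta:(z,\zeta)\in E_t\}\in[0,+\infty]$ is convex, and \eqref{chord} gives
\[
\int_{\R^{n-1}}\int_0^{f(z)}(|z|^2+\zeta^2)^{-\frac{n+s}2}\,d\zeta\,dz\le C .
\]
Suppose that $f(z_0)\ge m$, with $|z_0|\le r$ and $0<m\le r$. Then $f\ge m$ on an open half-space having $z_0$ on its boundary, and so $m\le Cr^{1+s}$. Using convexity again, we find a uniform $\delta_0>0$ such that
\begin{equation}\label{C1s}
f(z)\le C|z|^{1+s},\quad|\nabla f(z)|\le C|z|^s\quad\text{for }|z|\le\delta_0,\qquad\int_{|z|<\delta_0}\frac{f(z)}{|z|^{n+s}}\,dz\le C .
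\end{equation}
The set $E_t$ contains the convex hull of this graph and of a ball of radius $R$. After decreasing $\delta_0$, it therefore coincides with $\{\zeta\ge f(z)\}$ in $\{|z|<\delta_0,\ |\zeta|<\delta_0\}$. Thus $u$ is bounded in $C^{1+s}$. As $\partial_tu$ is bounded, interpolation gives
\begin{equation}\label{psiH}
|\psi(x,t)-\psi(x',t')|\le C\big(|x-x'|^s+|t-t'|^{\frac s{1+s}}\big)\qquad\text{for }x\in\mm_t,\ x'\in\mm_{t'} .
\end{equation}

\smallskip
\emph{Step 2: a barrier.} Fix $\bar t\ge\tau/2$ and $\bar x\in\mm_{\bar t}$. For $r\le\bar r$, where $\bar r$ is a small uniform constant, set $t_r=\bar t-r^{1+s}$ and
\[
Q_r=\{(x,t):\ t_r\le t\le\bar t,\ x\in\mm_t,\ |x-\bar x|\le r\}.
\]
For $t_r\le t\le\bar t$, the hypersurface $\mm_t$ passes within distance $Cr^{1+s}\le r/8$ of $\bar x$. Let $\eta$ be a standard cutoff on $\R^n$, equal to $1$ on $B_{r/4}(\bar x)$ and supported in $B_{r/2}(\bar x)$.

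We claim that $|\cL\eta|\le Cr^{-1-s}$ at every $x\in\mm_t$. Use the coordinates of Step 1. The part of $\mm_t$ outside the graph over $\{|z|<r\}$ contributes at most $Cr^{-1-s}$, and so does the quadratic Taylor remainder of $\eta$ on this graph. The linear term contributes
\[
c_s\,\nabla\eta(x)\cdot\int_{|z|<r}(z,f(z))\,\frac{\sqrt{1+|\nabla f|^2}}{(|z|^2+f^2)^{\frac{n+s}2}}\,dz .
\]
The fraction equals $|z|^{-n-s}(1+O(|z|^{2s}))$. By oddness and \eqref{C1s}, the integral is bounded. This proves the claim.

Each of the sets $\{\eta=0\}$ and $\{\eta=1\}$ has measure at least $cr^{n-1}$ in $\mm_t\cap B_r(\bar x)$. Therefore, in $Q_r$,
\[
\cL(\eta^2)=2\eta\,\cL\eta+c_s\int_{\mm_t}\frac{(\eta(y)-\eta(x))^2}{|x-y|^{n+s}}\,d\mu(y)\ge\frac{c-C\eta}{r^{1+s}} .
\]
Since $|\partial_t\eta|\le C/r$, there are uniform constants $C',c'>0$ such that
\begin{equation}\label{barrier}
r^{1+s}(\partial_t-a\cL)\eta^2\le C'\eta^2-c'\qquad\text{in }Q_r .
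\end{equation}

\smallskip
\emph{Step 3: a weak Harnack inequality.} Let $v$ be a smooth function on the hypersurfaces $\mm_t$, $t_r\le t\le\bar t$. Suppose that $v\ge0$ and $r^{1+s}(\partial_t-a\cL)v\ge-\ep$ in $Q_r$, and that for these times
\[
r^{1+s}\int_{\mm_t\setminus B_r(\bar x)}\frac{v^-(y)}{|y-\bar x|^{n+s}}\,d\mu(y)\le\ep .
\]
We claim that
\begin{equation}\label{harnack}
v\ge\frac c{r^{n+s}}\int_{t_r}^{t_r+r^{1+s}/2}\int_{\mm_t}\eta^2v\,d\mu\,dt-C\ep\qquad\text{in }Q_{r/4}.
\end{equation}
Set $G(t)=r^{1-n}\int_{\mm_t}\eta^2v\,d\mu$. For a small $\lambda>0$, let $m\ge0$ solve $r^{1+s}m'=\lambda G-C'm$ with $m(t_r)=0$. Put $Z=v-m\eta^2$.

Suppose that, at some time, the minimum of $Z$ on $\mm_t\cap\overline{B_r}(\bar x)$ is negative. It is then attained at a point $x\in B_{r/2}(\bar x)$. We have $Z-Z(x)\ge0$ inside $B_r(\bar x)$ and $Z-Z(x)\ge-v^-$ outside. For $\lambda$ small this gives
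\[
r^{1+s}a\,\cL Z(x)\ge\lambda r^{1-n}\int_{\mm_t}\eta^2\big(Z-Z(x)\big)\,d\mu-C\ep\ge\lambda(G-Cm)-C\ep .
\]
Combining this with \eqref{barrier} and the equation for $m$, we find at $x$
\[
r^{1+s}\partial_tZ\ge\lambda G\,(1-\eta^2)+(c'-C\lambda)m-C\ep\ge-C\ep,
\]
provided $C\lambda\le c'$. Hence $Z\ge-C\ep$ in $Q_r$. Solving the equation for $m$, we obtain \eqref{harnack}.

\smallskip
\emph{Step 4: H\"older continuity of $H_s$.} We have no upper bound for $\cA$. However, \eqref{evol} gives $|(\partial_t-a\cL)w|\le Ca\cA$ and $(\partial_t-a\cL)\psi\ge Ra\cA-C$. So there is a uniform $\Lambda$ such that, for both signs,
\begin{equation}\label{both}
(\partial_t-a\cL)(\pm w+\Lambda\psi)\ge-C .
\end{equation}
Let $r_j=4^{-j}\bar r$ and $\omega_j=M4^{-\beta j}$, where $M$ is large and $\beta\le s/2$ is small. We construct nested intervals $I_j=[m_j,m_j+\omega_j]$ with $w(Q_{r_j})\subset I_j$. We choose $I_0$ to contain all the values of $w$.

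Suppose that $I_0,\dots,I_j$ have been found, and let $r=r_j$. The functions $(w-m_j)/\omega_j$ and $(m_j+\omega_j-w)/\omega_j$ are nonnegative in $Q_r$ and have sum $1$. For one of them, the first term on the right-hand side of \eqref{harnack} is therefore at least a uniform $c''>0$. By the symmetry in \eqref{both}, we may assume it is the first. Set
\[
v=\frac{w-m_j+\Lambda(\psi-\min_{Q_r}\psi)}{\omega_j}.
\]
For $y\in\mm_t\setminus B_r(\bar x)$ and $t_r\le t\le\bar t$, the induction hypothesis and \eqref{psiH} give
\[
v^-(y)\le\Big(\frac{4|y-\bar x|}r\Big)^\beta-1+\frac{C|y-\bar x|^s}{\omega_j}.
\]
Since $r^s/\omega_j\le C/M$, the hypotheses of Step 3 hold with $\ep=C(\beta+1/M)$. From \eqref{harnack} and \eqref{psiH} we obtain
\[
w\ge m_j+\big(c''-C\beta-C/M\big)\,\omega_j\ge m_j+\frac{c''}2\,\omega_j\qquad\text{in }Q_{r/4},
\]
if $\beta$ and $1/M$ are small. If also $4^{-\beta}\ge1-c''/2$, we can choose $I_{j+1}$.

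Thus $w$, and with it $H_s$, is bounded in $C^\beta(\mm_t)$ for $t\ge\tau/2$. We may assume $\beta<\min\{s,1-s\}$.

\smallskip
\emph{Step 5: conclusion.} Fix $t\ge\tau/2$ and take $f$ as in Step 1. Modify $f$ outside $\{|z|\le\delta_0/2\}$ so that it has compact support and is bounded in $C^{1+s}(\R^{n-1})$. Over $\{|z|\le\delta_0/4\}$, the fractional curvature of its epigraph differs from $H_s$ by a uniformly Lipschitz function. This curvature equals
\[
c_s\int_{\R^{n-1}}\mathcal G\Big(\frac{f(z+y)-f(z)}{|y|}\Big)\frac{dy}{|y|^{n-1+s}},\qquad \mathcal G(p):=\int_0^p(1+\zeta^2)^{-\frac{n+s}2}d\zeta .
\]
Write the argument of $\mathcal G$ as $p+q$, with $p=\nabla f(z)\cdot y/|y|$, and expand
\[
\mathcal G(p+q)=\mathcal G(p)+\mathcal G'(p)\,q+\mathcal T(p,q).
\]
The first term integrates to zero by oddness. The second gives $\mathcal I_kf$, where the kernel $k=\mathcal G'(p)$ satisfies the hypotheses of Theorem \ref{MP}.

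For the third term, we have $|q|\le C\min\{1,|y|\}^s$, $|\partial_p\mathcal T|\le Cq^2$ and $|\partial_q\mathcal T|\le C|q|$. Between two points $z,z'$ at distance $d\le1$, the function $p$ changes by at most $Cd^s$, and $q$ by at most $C\min\{d,|y|\}^s$. The integral of $\mathcal T$ is therefore bounded, and changes by at most
\[
C\int_0^\infty\min\{1,r\}^s\min\{d,r\}^s\,\frac{dr}{r^{1+s}}\le Cd^s(1+|\log d|).
\]
Hence $\mathcal I_kf$ is bounded in $C^\beta(\{|z|\le\delta_0/4\})$.

Let $\chi$ be a cutoff supported in this ball. As in Lemma \ref{linear}, the commutator $\mathcal I_k(\chi f)-\chi\,\mathcal I_kf$ is bounded in $C^\beta$ by $C\|f\|_{C^{1+\beta}}$. By \eqref{ell}, $\chi f$ is bounded in $C^{1+s+\beta}$. So $u$ is bounded in $C^{1+s+\beta}$ for $t\ge\tau/2$, and Proposition \ref{local}-(ii), with $\alpha=\beta/2$, completes the proof.
\end{proof}

\section{Existence and convergence to a sphere}\label{S7}

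\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness is Proposition \ref{unique}. The bounds on the radii and on $H_s$ are \eqref{radii} and Proposition \ref{upper}. Combining these bounds with Lemma \ref{ball} and Proposition \ref{reg}, we obtain:
\begin{equation}\label{unif}
\text{for $t\ge\tau>0$, a convex solution is uniformly smooth, up to translations.}
\end{equation}
The constants depend only on $n,s,\Phi,\tau$ and the radii of $E_0$.

\smallskip
\emph{Existence.} If $E_0$ is smooth, the smooth solution of Proposition \ref{local} stays convex by Proposition \ref{convex}. By \eqref{unif}, it can be continued past any finite time.

In general, choose smooth convex bodies $E^j_0\to E_0$, and let $E^j_t$ be their solutions. We claim that $E^j_{t_j}\to E_0$ whenever $t_j\to0$. By Lemma \ref{ball}, each interior point of $E_0$ lies in $E^j_{t_j}$ for large $j$. The diameters are bounded, so subsequential limits exist. Each of them is a convex body which contains $E_0$ and has the same volume, and so it equals $E_0$. This proves the claim.

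By \eqref{unif}, a subsequence of $E^j_t$ converges smoothly, locally in $t>0$, to a solution of \eqref{flow}. By the claim, this solution tends to $E_0$ as $t\to0$.

\smallskip
\emph{Convergence.} Let $f=H_s-\overline H$ and $D(t)=\int_{\mm_t}f^2\,d\mu$. By \eqref{mono} and \eqref{unif}, $D$ is integrable on $[1,+\infty)$ and has bounded derivative. Hence $D\to0$. Every smooth subsequential limit of translates of $E_t$ then has constant fractional curvature, and is a ball by \cite{CFSW,CFMN}. Thus suitable translates of $\mm_t$ converge smoothly to $\partial B_{r_*}$.

On $\partial B_{r_*}$, the operator $-\cL$ acts on spherical harmonics of degree $j$ with eigenvalues $0=\lambda_0<\lambda_1<\lambda_2<\cdots$. By \cite[Proposition 2.3]{FFMMM} and Proposition \ref{super}-(ii),
\[
\lambda_1=\cA=\frac{sH_*}{r_*},\qquad\lambda_2=\frac{2n}{n-s}\,\lambda_1,\qquad\text{where }H_*=c_0r_*^{-s}.
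\]
With $a_*=\Phi'(H_*)$, formula \eqref{gPhi} gives $a_*(\lambda_2-\lambda_1)=\gamma$.

Consider the form
\[
\mathcal Q(f_1,f_2)=-\int_{\mm_t}f_1\cL f_2\,d\mu=\frac{c_s}2\iint\frac{(f_1(x)-f_1(y))(f_2(x)-f_2(y))}{|x-y|^{n+s}}\,d\mu\,d\mu .
\]
We have $\int f\,d\mu=0$ and, by \eqref{inv}, $\int f\nu\,d\mu=0$. Transplant $f$ to $\partial B_{r_*}$ by radial projection, whose bi-Lipschitz constant tends to $1$. Its components of degree $0$ and $1$ are then $o(1)\|f\|_{L^2}$, and so $\mathcal Q(f,f)\ge(\lambda_2-o(1))D$.

By the mean value theorem, $\mathcal Q(f,V)=-(a_*+o(1))\mathcal Q(f,f)$ and $\|V+a_*f\|_{L^2}=o(1)\|f\|_{L^2}$. Using \eqref{var}, we obtain
\[
D'=2\mathcal Q(f,V)-2\int_{\mm_t}\cA fV\,d\mu+o(1)D\le-2\big(\gamma-o(1)\big)D .
\]
By \eqref{unif} and interpolation, every $C^k$ norm of $V$ is $O(e^{-\gamma't})$ for each $\gamma'<\gamma$. Hence $E_t$ converges, without translations, to a ball $B_{r_*}(x_*)$. Taking $x_*$ as the origin, every $C^k$ norm of $v=u-\log r_*$ is also $O(e^{-\gamma't})$.

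Finally, write $\partial_tv=F'(\log r_*)v+\mathcal N$. We have $\|\mathcal N\|_{X_0}\le C\|v\|_{X_1}^2$. By interpolation, every $C^k$ norm of $\mathcal N$ is $O(e^{-3\gamma t/2})$. The operator $F'(\log r_*)$ vanishes on harmonics of degree $0$ and $1$, and has eigenvalue $-a_*(\lambda_j-\lambda_1)\le-\gamma$ in degree $j\ge2$. We integrate the first two components from $t=+\infty$, and apply Duhamel's formula to the others. This gives $v=O(e^{-\gamma t})$ in every Sobolev space $H^k(\Sp)$, as desired.
\end{proof}

For a solution already known to be convex, the estimates and the convergence above use {\bf (A)} and {\bf (B)} only through $g(0^+)=+\infty$ and \eqref{Gamma}. Both follow from the hypotheses on $\Phi$ in \cite[Section 6]{CSV}. Hence, for smooth $\Phi$, the conditional result \cite[Theorem 7.1]{CSV} also holds without {\bf (R)} and without translations.

\section{Necessity of the assumptions on the speed}\label{S8}

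\begin{proof}[Proof of Theorem \ref{sharp}]
(i) The first assertion is Proposition \ref{convex}. Suppose that {\bf (A)} fails, and choose $r_1,r_2>0$ with $g(\frac{r_1+r_2}2)>\frac12(g(r_1)+g(r_2))$.

On a generator of a convex circular cone, $\cR$ is a positive multiple of the distance from the vertex, by homogeneity. Pick points $p_1,p_2$ on this generator at which $\cR$ equals $r_1,r_2$, and let $p_0$ be their midpoint. Truncate the cone far away, and smooth it near the truncation and very near the vertex. We obtain a smooth convex body $E_0$ for which $\cR(p_0),\cR(p_1),\cR(p_2)$ are as close as we wish to their values on the cone. Thus
\[
V(p_0)<\tfrac12\big(V(p_1)+V(p_2)\big).
\]
The three points have the same normal $\nu$. The midpoint of the trajectories of $p_1$ and $p_2$ is
\[
p_0+\tfrac t2\big(V(p_1)+V(p_2)\big)\nu+O(t^2),
\]
which lies outside $E_t$ for small $t>0$. So $E_t$ is not convex.

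(ii) We may assume $\sup\Phi=0$, so that $g<0$ and $g(0^+)=0$. Let $E^j_0$ be smooth uniformly convex bodies tending to the cube $K=[-1,0]^n$. Suppose that they all generate convex solutions $E^j_t$ on $[0,T]$.

The bounds \eqref{radii} hold uniformly in $j$, and give $|V|\le|g(R_3)|$. Hence $E^j_t\to K$ as $(j,t)\to(\infty,0)$. By the second identity in \eqref{inv}, the mean value of $H_s$ is uniformly bounded. So $H_s\le C$ on at least half of the boundary, and $h\le-c$ for a uniform $c>0$.

Fix distinct unit vectors $\nu_1,\nu_2$ with positive coordinates, and write $\nu_1+\nu_2=\lambda\nu_0$ with $|\nu_0|=1$ and $0<\lambda<2$. Support functions are sublinear, so
\[
\Delta_j(t):=\sigma^j(\nu_1,t)+\sigma^j(\nu_2,t)-\lambda\,\sigma^j(\nu_0,t)\ge0 .
\]
Moreover, $\Delta_j(0)\to0$. Let $x_i$ be a point of $\partial E^j_t$ with normal $\nu_i$. For almost every $t$ we have $\partial_t\sigma^j(\nu_i,t)=V(x_i)$, and therefore
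\[
\Delta_j'\le-(2-\lambda)c+|g(\cR(x_1))|+|g(\cR(x_2))| .
\]
As $(j,t)\to(\infty,0)$, the points $x_i$ tend to the vertex $0$. Then $\ell_{E^j_t,x_i}(\omega)\to0$ for every direction $\omega$ having a positive coordinate. Such directions fill a part of positive measure of the hemisphere $\{\omega\cdot\nu_i<0\}$. By \eqref{chord} and Fatou's lemma, $\cR(x_i)\to0$.

Thus $\Delta_j'\le-(2-\lambda)c/2$ on a fixed interval $[0,t_1]$, for all large $j$. This makes $\Delta_j(t_1)$ negative for large $j$, a contradiction.

The final equivalence follows from (i), (ii) and Theorem \ref{main}.
\end{proof}

\section{The case without volume constraint}\label{S9}

In this section $V=-H_s$, and $E_0$ is the ellipsoid of Theorem \ref{cyl}. By Propositions \ref{local} and \ref{convex}, the solution is smooth and uniformly convex on a maximal interval $[0,T)$, and it keeps the symmetries of $E_0$. Hence $E_t=\{|x'|\le f(x,t)\}$, where $f$ is even and concave in $x$. We set
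\[
b(t)=f(0,t),\qquad p=-\partial_xf,\qquad L(t)=Nb(t)^\vartheta,\qquad\xi=x/L .
\]
Our goal is to show that $E_t$ always contains the ellipsoid
\[
\cE_t=\{\xi^2+|x'|^2/b^2\le1\}.
\]
Let $c_1>0$ be the fractional curvature of the cylinder $\{|x'|\le1\}$. Since $E_t$ lies in the cylinder of radius $b$, we have
\begin{equation}\label{bdot}
b'\le-c_1b^{-s}.
\end{equation}
In particular, $T<+\infty$ and $L/b\ge N$. Below, $\psi$ is taken with $x_0=0$, and $e$ is a fixed unit vector of $\R^{n-1}$.

\begin{lem}\label{crude}
{\bf (i)} On an ellipsoid $\{x^2/L^2+|x'|^2\le1\}$ with $L\ge1$, we have $\psi\ge1$ and $H_s\le c_0\psi^s$.

{\bf (ii)} If $B_{b(t)}\subset E_t$, then $H_s\le C(n,s)\,b(t)^{-1-s}\psi$ on $\mm_t$.
\end{lem}

\begin{proof}
(i) At the point $X=(L\xi,qe)$, where $\xi^2+q^2=1$ and $q\ge0$, we have
\begin{equation}\label{normal}
\psi=(\xi^2/L^2+q^2)^{-1/2},\qquad\nu=\psi\,(\xi/L,\,qe).
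\end{equation}
The point $X-\nu/\psi$ lies on the axis. Its squared distance from a boundary point is a convex quadratic function of the first coordinate of that point, and is stationary at $X$. So a ball of radius $1/\psi$ touches the ellipsoid from inside at $X$, which gives $\cR\ge1/\psi$.

(ii) The sets decrease in time, so Lemma \ref{tso} applies on $[0,t]$ with $\ep=b(t)/2$. By (i), $W\le2c_0$ initially. Moreover, $\Gamma_\ep(\cR)=H_s(1+s-s\ep/\cR)$ is negative when $\cR<s\ep/(1+s)$. Hence the maximum of $W$ cannot increase while it exceeds $C\ep^{-1-s}$.
\end{proof}

The inclusion $\cE_t\subset E_t$ is most delicate near $x=0$, where the two boundaries always touch. There we control the slope instead.

\begin{lem}\label{slope}
There is $\delta\in(0,1/12]$, depending on $n,s,\vartheta$, such that the following holds for large $N$. If $\cE_t\subset E_t$ for all $t\in[0,t_1]$, then
\[
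p\le\bar p:=\frac b{2L}\Big(\xi+\frac{\xi^3}{\delta^2}\Big)\qquad\text{for }0\le\xi\le\frac12,\quad0\le t\le t_1 .
\]
\end{lem}

\begin{proof}
By concavity and the inclusion, for $0<\xi\le1/2$ we have
\begin{equation}\label{p4}
0\le p(x)\le\frac{b-f(2x)}x\le4\,\frac bL\,\xi .
\end{equation}
So $p\le\bar p$ for $3\delta\le\xi\le1/2$. The inequality also holds at $x=0$ and at $t=0$. If the lemma fails, then for any $\Lambda>0$ the function $e^{-\Lambda t}(p-\bar p)$ has a positive maximum at a point $(x,t)$ with $t>0$ and $0<\xi<3\delta$. At this point,
\begin{equation}\label{atmax}
m:=p-\bar p>0,\qquad\partial_xp=\partial_x\bar p,\qquad\partial_t(p-\bar p)\ge\Lambda m .
\end{equation}

We rescale space and time so that $b=1$ at this instant. Then $L\ge N$ and $0<x<L/4$. Moreover $\sqrt3/2\le f\le1$ on $[-L/2,L/2]$, and $\bar p(x)\ge x/(2L^2)$, $p(x)\le8\bar p(x)$. We write $o(1)$ for quantities that tend to zero uniformly as $N\to\infty$, with $\delta$ fixed.

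Let $H(x)$ be the fractional curvature at $X=(x,f(x)e)$. We apply \eqref{gradH} with $v=(1,-p(x)e)$. At the point $(y,f(y)\omega)$, with $\omega\in S^{n-2}$, we have $\nu\,d\mu=(p(y),\omega)f(y)^{n-2}\,d\omega\,dy$. Therefore
\begin{equation}\label{split}
\partial_xH=\int_{-L/2}^{L/2}\big(p(y)-p(x)\big)k(x,y)\,dy+p(x)\,\mathcal B+\mathcal T .
\end{equation}
Here, with $\mathcal D=(x-y)^2+(f(x)-f(y))^2+f(x)f(y)|e-\omega|^2$,
\[
k(x,y)=c_s\int_{S^{n-2}}\frac{f(y)^{n-2}}{\mathcal D^{\frac{n+s}2}}\,d\omega,\qquad
\mathcal B=c_s\int_{-L/2}^{L/2}\int_{S^{n-2}}\frac{(1-e\cdot\omega)f(y)^{n-2}}{\mathcal D^{\frac{n+s}2}}\,d\omega\,dy,
\]
and $\mathcal T$ is the contribution to \eqref{gradH} of the points $Y\in\mm_t$ with $|Y_1|>L/2$. For $n=2$, integrals over $S^0$ are sums of two terms. Note that $k(x,y)\le C|x-y|^{-2-s}$.

\smallskip
\emph{The term $\mathcal B$.} By \eqref{p4} and dominated convergence, $\mathcal B$ differs by $o(1)$ from the value of $\cA$ on the cylinder of radius $f(x)$. By \eqref{var} with $V=1$, this value is $sc_1f(x)^{-1-s}$. Since $f(x)^2\ge1-9\delta^2$, we get
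\[
\mathcal B\le sc_1+C(n,s)\,\delta^2+o(1).
\]

\emph{The term $\mathcal T$.} We have $\nu\cdot v=\nu_1-p(x)\,e\cdot\nu'$, where $\nu=(\nu_1,\nu')$. The second summand contributes at most $CL^{-1-s}p(x)$. For the first, pair each $Y$ with $Y_1>L/2$ with its reflection $\bar Y$ in the hyperplane $\{Y_1=0\}$. We have
\[
0\le|X-Y|^{-n-s}-|X-\bar Y|^{-n-s}\le CxL^{-n-s-1}.
\]
Also, $\nu_1\ge0$ on $\{Y_1>L/2\}$, and its integral there is the area of a cross-section, which is bounded. Hence $\mathcal T\le o(1)\,\bar p(x)$.

\smallskip
\emph{The first term.} The function $U=p-\bar p$ is odd, and $U\le m=U(x)$ on $[0,L/2]$. Since $k(x,y)\ge k(x,-y)$ for $y\ge0$,
\[
\int_{-L/2}^{L/2}(U(y)-m)\,k(x,y)\,dy=\int_0^{L/2}\Big[(U(y)-m)\big(k(x,y)-k(x,-y)\big)-2m\,k(x,-y)\Big]dy\le0 .
\]
So we may replace $p$ by $\bar p$ in the first term of \eqref{split}. As $\bar p$ is increasing, we may also discard the range $y<2x-L/2$. With $k_\pm=k(x,x\pm z)$, what remains is
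\[
I=\int_0^{L/2-x}\Big[\big(\bar p(x+z)+\bar p(x-z)-2\bar p(x)\big)k_-+\big(\bar p(x+z)-\bar p(x)\big)(k_+-k_-)\Big]dz .
\]
The second difference of $\bar p$ equals $3xz^2/(\delta^2L^4)$, and $0\le\bar p(x+z)-\bar p(x)\le C_\delta\,z/L^2$.

Let $f_\pm=f(x\pm z)$. Since $f$ is even and concave, $f_+\le f_-$ and $|f(x)-f_+|\ge|f(x)-f_-|$. It follows that $k_+\le(f_-/f_+)^{(n+s)/2}k_-$. By \eqref{p4},
\[
f_--f_+=\int_{|x-z|}^{x+z}p\le\frac{8xz}{L^2},\qquad\text{so that}\qquad k_+-k_-\le\frac{Cx}{L^2}\,z^{-1-s}.
\]
Therefore $I\le C_\delta\,xL^{-4}\int_0^Lz^{-s}dz=o(1)\,\bar p(x)$.

\smallskip
\emph{Conclusion.} From $\partial_tf=-\sqrt{1+p^2}\,H$ we get
\[
\partial_tp=\sqrt{1+p^2}\,\partial_xH+\frac{p\,\partial_xp}{\sqrt{1+p^2}}\,H .
\]
At our point, $p\le1/L$ and $\partial_xp=\partial_x\bar p\le14/L^2$. Moreover $\psi\le f+xp\le2$, so $H\le C$ by Lemma \ref{crude}. The estimates above then yield
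\[
\partial_tp\le\big(sc_1+C(n,s)\,\delta^2+o(1)\big)\bar p+Cm .
\]
On the other hand, the coefficients of $x$ and $x^3$ in $\bar p$ are constant multiples of $b^{1-2\vartheta}$ and $b^{1-4\vartheta}$. By \eqref{bdot}, $\partial_t\bar p\ge(2\vartheta-1)c_1\bar p$.

Since $2\vartheta-1>s$, we can choose first $\delta$ small and then $N$ large so that $\partial_t(p-\bar p)\le Cm$. In the original scale, this reads $\partial_t(p-\bar p)\le Cb(t_1)^{-1-s}m$. For large $\Lambda$ this contradicts \eqref{atmax}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyl}]
Let $t_1$ be the supremum of the times up to which $\cE_t\subset E_t$, and suppose that $t_1<T$. By Lemma \ref{slope}, at time $t_1$ we have
\[
b-f\le\tfrac38\,b\,\xi^2\qquad\text{for }|\xi|\le\delta .
\]
The quotient $(b-f)/(b\xi^2)$ extends continuously to $\xi=0$, jointly in $(\xi,t)$. So it stays below $1/2$ for $|\xi|\le\delta$ a little beyond $t_1$. Since $1-\sqrt{1-\xi^2}\ge\xi^2/2$, the inclusion persists in this region.

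Therefore $\partial\cE_{t_1}$ touches $\mm_{t_1}$ at a point $X=(L\xi,bqe)$ with $|\xi|\ge\delta$ and $q=\sqrt{1-\xi^2}$. By the choice of $E_0$, we have $t_1>0$. Rescale so that $b(t_1)=1$. The point $(L(t)\xi,b(t)qe)$ lies in $E_t$ for $t\le t_1$. Comparing normal speeds at $t_1$, and using \eqref{bdot} and \eqref{normal}, we obtain
\begin{equation}\label{contact}
c_1\psi\,(\vartheta\xi^2+q^2)\le H_s^{E_{t_1}}(X)\le H_s^{\cE_{t_1}}(X).
\end{equation}
By Lemma \ref{crude}-(i), this gives $c_1\vartheta\psi\le c_0\psi^s$. So $\psi$ is bounded and, for large $N$, $q$ is bounded away from zero.

As $N\to\infty$, the ellipsoid near $X$ then approaches the cylinder of radius $q$, smoothly on compact sets. Hence $H_s^{\cE_{t_1}}(X)=c_1q^{-s}+o(1)$ and $\psi=1/q+o(1)$. Now \eqref{contact} becomes
\[
1-(1-\vartheta)\xi^2\le(1-\xi^2)^{\frac{1-s}2}+o(1)\le1-\frac{1-s}2\,\xi^2+o(1).
\]
This gives $(\vartheta-\frac{1+s}2)\,\delta^2\le o(1)$, which is false for large $N$.

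We have proved that $\cE_t\subset E_t\subset\{|x'|\le b(t)\}$ for all $t<T$. In particular, $\underline{\rho_{E_t}}=b$ and $\overline{\rho_{E_t}}\ge Nb^\vartheta$. If $b$ stayed bounded away from zero, Lemma \ref{crude}-(ii) and Propositions \ref{reg} and \ref{local} would continue the solution beyond $T$. Hence $b\to0$ and $L/b=Nb^{\vartheta-1}\to+\infty$ as $t\to T$. The two inclusions then show that $E_t/b(t)$ converges locally to the unit cylinder.
\end{proof}

\begin{thebibliography}{FFM$^+$15}

\bibitem[AMZ13]{AMZ} B. Andrews, J. McCoy, Y. Zheng, \emph{Contracting convex hypersurfaces by curvature}, Calc. Var. Partial Differential Equations 47 (2013).

\bibitem[Ang90]{Ang} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).

\bibitem[BS18]{BS} M. C. Bertini, C. Sinestrari, \emph{Volume preserving non homogeneous mean curvature flow of convex hypersurfaces}, Ann. Mat. Pura Appl. 197 (2018).

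\bibitem[CFMN18]{CFMN} G. Ciraolo, A. Figalli, F. Maggi, M. Novaga, \emph{Rigidity and sharp stability estimates for hypersurfaces with constant and almost-constant nonlocal mean curvature}, J. Reine Angew. Math. 741 (2018).

\bibitem[CFSW18]{CFSW} X. Cabr\'e, M. M. Fall, J. Sol\`a-Morales, T. Weth, \emph{Curves and surfaces with constant nonlocal mean curvature: meeting Alexandrov and Delaunay}, J. Reine Angew. Math. 745 (2018).

\bibitem[CFW18]{CFW} X. Cabr\'e, M. M. Fall, T. Weth, \emph{Near-sphere lattices with constant nonlocal mean curvature}, Math. Ann. 370 (2018); arXiv:1702.01279.

\bibitem[CN22]{CN1} A. Cesaroni, M. Novaga, \emph{Stability of the ball under volume preserving fractional mean curvature flow}, arXiv:2204.04923.

\bibitem[CN26]{CN2} A. Cesaroni, M. Novaga, \emph{Stability and bifurcation of shrinking spheres for the fractional mean curvature flow}, arXiv:2611.30246.

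\bibitem[CNR17]{CNR} A. Chambolle, M. Novaga, B. Ruffini, \emph{Some results on anisotropic fractional mean curvature flows}, Interfaces Free Bound. 19 (2017).

\bibitem[CRS10]{CRS} L. Caffarelli, J.-M. Roquejoffre, O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010).

\bibitem[CSV20]{CSV} E. Cinti, C. Sinestrari, E. Valdinoci, \emph{Convex sets evolving by volume preserving fractional mean curvature flows}, Anal. PDE 13 (2020); arXiv:1811.08651. Statement numbers refer to the arXiv version.

\bibitem[FFM$^+$15]{FFMMM} A. Figalli, N. Fusco, F. Maggi, V. Millot, M. Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. 336 (2015).

\bibitem[GH86]{GH} M. Gage, R. S. Hamilton, \emph{The heat equation shrinking convex plane curves}, J. Differential Geom. 23 (1986).

\bibitem[Hui84]{Hu84} G. Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. 20 (1984).

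\bibitem[Hui87]{Hu87} G. Huisken, \emph{The volume preserving mean curvature flow}, J. Reine Angew. Math. 382 (1987).

\bibitem[JL20]{JL1} V. Julin, D. A. La Manna, \emph{Short time existence of the classical solution to the fractional mean curvature flow}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020).

\bibitem[JL23]{JL2} V. Julin, D. A. La Manna, \emph{Convergence of the volume preserving fractional mean curvature flow for convex sets}, arXiv:2307.03912.

\bibitem[LXYZ24]{LXYZ} E. Lutwak, D. Xi, D. Yang, G. Zhang, \emph{Chord measures in integral geometry and their Minkowski problems}, Comm. Pure Appl. Math. 77 (2024).

\bibitem[MP14]{MP} R. Mikulevi\v{c}ius, H. Pragarauskas, \emph{On the Cauchy problem for integro-differential operators in H\"older classes and the uniqueness of the martingale problem}, Potential Anal. 40 (2014); arXiv:1103.3492.

\bibitem[Sch14]{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

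\bibitem[Sil11]{Sil} L. Silvestre, \emph{On the differentiability of the solution to the Hamilton--Jacobi equation with critical fractional diffusion}, Adv. Math. 226 (2011).

\bibitem[SV19]{SV} M. S\'aez, E. Valdinoci, \emph{On the evolution by fractional mean curvature}, Comm. Anal. Geom. 27 (2019).

\bibitem[Tso85]{Tso} K. Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. 38 (1985).

\end{thebibliography}

\end{document}
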